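# The dynamical glass transition in the Hébraud–Lequeux equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the long-time behaviour of all nondegenerate solutions of the Hébraud–Lequeux equation at rest, for every coupling $\alpha$. A solution freezes, ages critically, or converges exponentially to the liquid state. In the first two cases its decay rate is quantized: the diffusion coefficient behaves like $d\,t^{-2m/(2m-1)}$ or $1/(2\pi^2k^2t)$, with integers $m,k\ge1$. All these integers occur, and the generic value is $1$. This proves the aging laws predicted by formal asymptotics. We also prove that the sheared steady state is nonlinearly stable for every coupling and every nonzero shear rate.

## 1. Introduction and results

The Hébraud–Lequeux equation [1] is the basic mean-field model of yield-stress materials. The density $p(t,\sigma)$ of local stresses $\sigma\in\mathbb R$ satisfies

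$$
p_t=-b\,p_\sigma+D\,p_{\sigma\sigma}-hp+\frac D\alpha\,\delta_0,\qquad D(t)=\alpha\int hp\,d\sigma,\qquad h=\mathbf 1_{|\sigma|>1}. \tag{1}
$$

Here $\alpha>0$ is the coupling and $b$ is a constant shear rate.

Call $p_0$ *admissible* if it is a bounded probability density with finite first moment and $\int hp_0>0$. We use two results of Cancès, Catto and Gati [2, Theorem 1.1 and Proposition 5.1].

- An admissible datum has a unique global solution $p\in C_t(L^1\cap L^2)\cap L^2_{t,\rm loc}H^1$. It remains admissible, with bounds locally uniform in time, and $D$ is continuous and positive.
- A steady state $P$ with diffusion coefficient $D_*>0$ exists exactly when $b\ne0$ or $\alpha>1/2$, and it is unique. When $b=0$, every probability density supported in $[-1,1]$ is also stationary.

**Previous work.** The transition at $\alpha=1/2$ is understood at the level of steady states [1, 2, 3]. For the dynamics, Cancès and Le Bris [4] obtained convergence results by an entropy method, in a study of the model coupled to Couette flow. Giménez et al. [5] studied the stability of fixed points and posed conjectures based on numerics.

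Using formal boundary-layer expansions, Sollich, Olivier and Bresch [6] predicted $D\sim d/t^2$ for $\alpha<1/2$, together with an aging law for stress relaxation. Decay like $1/t$ at the critical point, with a prefactor independent of the datum, is predicted in [7, 8]. A generalization of (1) is known to develop spontaneous oscillations [9].

To my knowledge, there was no proof of these decay laws, no classification of the dynamics, and no stability theorem covering all sheared states.

**Theorem 1 (classification at rest).** *Let $b=0$, $\alpha>0$, and let $p_0$ be admissible. Exactly one of the following holds as $t\to\infty$.*

**(F) Freezing.** *The solution converges in $L^1$ to a density $p_\infty$ supported in $[-1,1]$. There are an integer $m\ge1$ and $d>0$ such that*
$$D(t)\sim d\,t^{-2m/(2m-1)}.$$
*Moreover, $p_\infty(1-y)+p_\infty(-1+y)\sim y/\alpha$ as $y\downarrow0$.*

**(C) Critical aging.** *Here $\alpha=1/2$, the solution converges in $L^1$ to $(1-|\sigma|)_+$, and for some integer $k\ge1$,*
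$$D(t)\sim\frac1{2\pi^2k^2\,t}.$$

**(L) Liquid.** *Here $\alpha>1/2$, and $\|p(t)-P\|_1\to0$ exponentially.*

In particular, every solution freezes when $\alpha<1/2$.

**Theorem 2 (which case occurs).** *Let $b=0$.*

*(a) For every $\alpha$ there is $\varepsilon>0$ such that all admissible data with $\int_{|\sigma|>1/4}p_0<\varepsilon$ freeze. Thus the liquid state is never globally attracting.*

*(b) Let $p_0$ be the liquid steady state for a coupling $\alpha_0>\max(\alpha,1/2)$. Then (F) holds with $m=1$ if $\alpha<1/2$, (C) holds with $k=1$ if $\alpha=1/2$, and (L) holds if $\alpha>1/2$.*

*(c) Let $p^0,p^1$ be admissible, with $\int_{|\sigma|>x}p^0\le\int_{|\sigma|>x}p^1$ for all $x>0$ and strict inequality for some $x\in(0,1)$. Consider the data $(1-\theta)p^0+\theta p^1$, $0\le\theta\le1$. Almost every freezing $\theta$ has $m=1$, and at most one $\theta$ has $k\ge2$. If $\alpha>1/2$, $p^0$ freezes and $p^1$ does not, then there is a largest freezing $\theta$, and its index $m$ is even.*

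*(d) At $\alpha=1/2$, every $m\ge1$ and every $k\ge1$ occurs.*

For even solutions, the stress relaxation function of [6] is $\mathcal G(t,t_w)=\int\sigma q(t,\sigma)\,d\sigma$, where $q_t=Dq_{\sigma\sigma}-hq$ and $q(t_w)=-p_\sigma(t_w)$. The next statement is the main prediction of that paper.

**Corollary 3 (aging).** *Suppose an even solution freezes with $m=1$. For each $\eta>0$, as $t_w\to\infty$ and uniformly for $t\ge(1+\eta)t_w$,*
$$1-\mathcal G(t,t_w)\sim\frac2\alpha\sqrt{\frac d\pi}\,\Big(\frac1{t_w}-\frac1t\Big)^{1/2}.$$

**Theorem 4 (shear).** *Let $b\ne0$.*

*(a) For every $\alpha>0$ there are $\varepsilon,c,C>0$ such that admissible data with $\|p_0-P\|_1\le\varepsilon$ satisfy $\|p(t)-P\|_1\le Ce^{-ct}\|p_0-P\|_1$.*

*(b) There are an absolute constant $K$ and numbers $b_0(\alpha)>0$ with the following property. If $\alpha+|b|\ge K$, or if $\alpha>1/2$ and $|b|\le b_0(\alpha)$, then every admissible solution converges exponentially to $P$ in $L^1$.*

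Case (L) and Theorem 4(b) are the statements closest to [4]. I do not prove global attraction under shear for the remaining bounded set of parameters. There the result is the local statement (a).

Throughout, $c,C$ denote positive constants that may change from line to line.

## 2. A comparison principle

We use the accumulated diffusion as time:
$$s=\int_0^tD,\qquad S=\int_0^\infty D\,dt\in(0,\infty],\qquad \lambda=1/D.$$
Keeping the same letters for functions of $s$, equation (1) becomes
$$
p_s=p_{\sigma\sigma}-\lambda b\,p_\sigma+\alpha^{-1}(\delta_0-K_s),\qquad K_s=\alpha\lambda hp. \tag{2}
$$
Each $K_s$ is a probability density.

In Sections 2–5 we take $b=0$. For $x\ge0$, set
$$u(s,x)=\alpha\int_{|\sigma|>x}p,\qquad \rho=\min(1,u/D).$$
Then
$$
u_s=u_{xx}-\rho,\qquad u(s,0)=\alpha,\qquad u(s,1)=D(s). \tag{3}
$$
Ordering solutions by their tails is a familiar device for particle systems with selection; see [10].

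Since $0\le\rho\le1$, parabolic estimates show that $u$, and hence $D$ and $\rho$, are Hölder continuous for $0<s<S$. By Schauder estimates, $u_s$ and $u_{xx}$ are continuous and bounded on $I\times[0,\infty)$ for compact $I\subset(0,S)$. Write
$$w=u_s,\qquad v=-u_x=\alpha\big(p(s,x)+p(s,-x)\big),\qquad a(s)=v(s,1).$$

**Lemma 5.** *Let $0\le r\le1$ and let $f$ be bounded. Let $z$ be a bounded continuous solution, for $x>0$ and $s\ge s_1$, of*
$$z_s=z_{xx}-\lambda h\,\big(z-r\,z(s,1)\big)+f,\qquad z(s,0)=0.$$
*Then $\|z(s)\|_\infty\le\|z(s_1)\|_\infty+(s-s_1)\|f\|_\infty$. If $z(s_1)\ge0$ and $f\ge0$, then $z\ge0$.*

*Proof.* Write the equation as
$$z_s-z_{xx}+\lambda z=\lambda\big[(1-h)z+hr\,z(s,1)\big]+f.$$
The bracket is a positive operator of supremum norm at most one. Iterating Duhamel's formula gives both claims. ∎

The lemma applies to the difference $u-\tilde u$ of two solutions, with $r=\tilde\rho$ and $f=0$. Thus (3) preserves order and is nonexpansive in $L^\infty$. It also applies to $w$, with $r=\rho$, so $\|w(s)\|_\infty$ is nonincreasing.

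If $u_0\in W^{2,\infty}$, the lemma applies to $u_0-u$, with $r=\rho_0$ and $f=\rho_0-u_0''$. Comparing $u$ with its time translates then gives
$$
\|w(s)\|_\infty\le\|u_0''-\rho_0\|_\infty,\qquad\text{and}\qquad w\le0\ \text{ if }u_0''\le\rho_0. \tag{4}
$$

Fix $s_0\in(0,S)$ and put $W=\max(1,\|w(s_0)\|_\infty)$. Then $|D'(s)|\le W$ for $s\ge s_0$.

Multiplying (3) by $v$ and integrating over $x>1$ gives $\int_1^\infty wv=(a^2-D)/2$. Since $v\ge0$ and $\int_1^\infty v=D$,
$$
|a^2-D|\le2D\sup_{x\ge1}|w|. \tag{5}
$$
On $(0,1)$ we have $u_{xx}=1+w$, so Taylor's formula gives
$$
a+D=\alpha-\tfrac12-\int_0^1xw\,dx. \tag{6}
$$

## 3. The boundary layer

When $D$ is small, yielding takes place in a layer of width $\sqrt D$. The next estimate is a strict contraction at that scale, uniform as $D\to0$.

**Lemma 6.** *Fix $\varepsilon>0$ with $4\varepsilon^2\max(\alpha,W)\le1$. There is $\eta<1$ such that, whenever $\ell=\varepsilon\sqrt{D(s)}$ and $s-2\ell^2\ge s_0$,*
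$$\sup_{x\ge1}|w(s,x)|\le\eta M,\qquad M=\sup_{[s-\ell^2,s]\times[1-\ell,\infty)}|w|.$$

*Proof.* On $(-1,1)$, $p$ dominates the solution of the heat equation with source $\delta_0/\alpha$ and zero initial and boundary data. That solution increases with time. Hopf's lemma therefore gives
$$v\ge c(1-x)\qquad\text{on }[s_0,S)\times[0,1].$$

On $[s-2\ell^2,s]$, the coefficient $D$ stays between $D(s)/2$ and $3D(s)/2$. Hence $2\varepsilon^2/3\le\lambda\ell^2\le1$ there. Use the coordinates $(s+\ell^2\hat s,\,1+\ell\hat x)$ and put $\mathcal H=\partial_{\hat s}-\partial_{\hat x}^2+1$.

The function $v$ solves $v_s=v_{xx}-\lambda hv$, so $\mathcal H(v/\ell)\ge0$ for $\hat x>-1$. At $\hat s=-2$ we have $v/\ell\ge c|\hat x|$ on $[-1,0]$. By comparison, $v/\ell\ge c$ on $[-1,0]\times[0,1]$. Consequently
$$1-\rho=\frac1D\int_1^xv\ge c\qquad(-1\le\hat s\le0,\ \hat x\ge1).$$

For $-1\le\hat s\le0$ and $\hat x\ge-1$, the functions $Z=M\pm w$ are nonnegative and satisfy
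$$Z_s-Z_{xx}+\lambda hZ\ge\lambda h(1-\rho)M.$$
Thus $\mathcal HZ\ge cM\mathbf 1_{\hat x\ge1}$.

Consider the solution of $\mathcal HZ_0=\mathbf 1_{\hat x\ge1}$ with zero data on $\hat s=-1$ and $\hat x=-1$. At $\hat s=0$ it is positive for $\hat x\ge0$ and has a positive limit at infinity. Hence $M\pm w(s,x)\ge cM$ for all $x\ge1$. ∎

**The case $S=\infty$.** Let $s_1\ge s_0$. By Lemma 6, $|w|\le\eta\|w(s_1)\|_\infty$ for $x\ge1$ and $s\ge s_1+1$. On $(0,1)$, $w$ solves the heat equation and vanishes at $0$. Hence
$$\|w(s)\|_\infty\le\big(\eta+Ce^{-\pi^2(s-s_1)}\big)\|w(s_1)\|_\infty.$$
So $w$ decays exponentially in $s$, and (6) forces $\alpha\ge1/2$.

If $\alpha=1/2$, then $a$ and $D$ decay exponentially in $s$, and $v\to1-x$ uniformly on $[0,1]$. The odd part of $p$ solves the heat equation on $(-1,1)$ with boundary values $O(a)$, so it tends to zero. Thus $p\to(1-|\sigma|)_+$ in $L^1$.

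If $\alpha>1/2$, Section 6 shows that (L) holds.

**The case $S<\infty$.** Put $\tau=S-s$. Since $D$ is Lipschitz and $\int^Sds/D=\infty$, it tends to zero at $S$. Hence $D\le W\tau$, and $\ell^2\le\tau/4$ in Lemma 6.

For small $r$, let $M(r)$ be the supremum of $|w|$ over $\tau\le r^2$, $x\ge1-r$. Lemma 6 gives $|w|\le\eta M(r)$ for $x\ge1$ and $\tau\le r^2/2$. The boundary estimate for the heat equation on $(1-r,1)$ then gives
$$|w|\le\big(\eta+C(1-x)/r\big)M(r)\qquad(\tau\le r^2/4,\ 1-r\le x\le1).$$
Thus $M(cr)\le\frac{1+\eta}2M(r)$ for a fixed small $c$. Iterating, we find $\vartheta>0$ such that
$$
|w|\le C\big(\tau+(1-x)_+^2\big)^\vartheta,\qquad D\le C\tau^{1+\vartheta}. \tag{7}
$$

Duhamel's formula for (2) shows that $p$ converges in $L^1$ as $s\uparrow S$. The limit is supported in $[-1,1]$ because $D\to0$. Finally,
$$v(s,1-y)=a+y+\int_{1-y}^1w\,dx.$$
By (5) and (7), the limit as $s\uparrow S$ is $y+O(y^{1+2\vartheta})$. This proves the assertion about $p_\infty$ in (F).

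## 4. Quantization of the decay rate

### 4.1. An equation for the boundary values

Extend $D$ to $s\le s_0$ by the constant $D(s_0)$, and set
$$j(r)=2\sum_{n\ge1}\pi^2n^2e^{-\pi^2n^2r}.$$
This kernel satisfies $0<(-1)^nj^{(n)}(r)\le C_nr^{-3/2-n}$. We claim that, for $s>s_0$,
$$
a+D+\int_0^\infty\big(D(s)-D(s-r)\big)j(r)\,dr=g(s), \tag{8}
$$
where
$$g(s)=\alpha-\tfrac12+\sum_{n\ge1}g_ne^{-\pi^2n^2s},\qquad |g_n|\le Cn\,e^{\pi^2n^2s_0}.$$
In particular, $g$ is analytic on $(s_0,\infty)$, including at $S$ when $S$ is finite.

To prove this, put $y=1-x$ and $V=u-y^2/2$. Then $V$ solves the heat equation on $0<y<1$, with $V(s,0)=D$, $V_y(s,0)=a$ and $V(s,1)=\alpha-\frac12$. The function
$$\bar V=D(s)(1-y)-\sum_{n\ge1}\frac{2\sin\pi ny}{\pi n}\int_{s_0}^se^{-\pi^2n^2(s-r)}D'(r)\,dr$$
solves the heat equation with boundary values $D$ and $0$. Therefore
$$V-\bar V=(\alpha-\tfrac12)y+\sum_{n\ge1} g_ne^{-\pi^2n^2s}\,\frac{\sin\pi ny}{\pi n},$$
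with the stated bound on $g_n$. Differentiating at $y=0$ and integrating by parts in time gives (8).

We treat the two decaying cases together, with the following notation.

| Case | $\omega(s)$ | $\tau(s)$ | exponents $\gamma_n$ | $\beta'$ |
|---|---|---|---|---|
| frozen: $S<\infty$ | $S-s$ | $S-s$ | $n$, for $n\ge0$ | $\beta-\frac12$ |
| critical: $S=\infty$, $\alpha=\frac12$ | $e^{-s}$ | $1$ | $\pi^2n^2$, for $n\ge1$ | $\beta$ |

Split (8) as $A+\Lambda D=R$, where $A=a+D$ and
$$\Lambda D=\int_0^\tau\big(D(s)-D(s-r)\big)j(r)\,dr,\qquad R=g+\int_\tau^\infty\big(D(s-r)-D(s)\big)j(r)\,dr.$$
In both cases, (5) and Section 3 give
$$
A\sim\sqrt D,\qquad D=o(\tau)\qquad(s\uparrow S). \tag{9}
$$

**Lemma 7.** *Let $D$ be any measurable function on $(-\infty,S)$ with $0\le D\le B\min(1,\omega)^\beta$. Suppose $\beta'>0$ and $\beta'\notin\{\gamma_n\}$. Then, for $\omega\le1$,*
$$\Big|R-g-\sum_{\gamma_n<\beta'}I_n\omega^{\gamma_n}\Big|\le C_\beta B\,\omega^{\beta'},$$
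*where, in the frozen and critical cases respectively,*
$$I_n=\frac1{n!}\int_0^\infty D(S-r)\,|j^{(n)}(r)|\,dr,\qquad I_n=2\gamma_n\int_{\mathbb R}D(r)e^{\gamma_nr}\,dr.$$

*Proof.* In both cases $D(s)\int_\tau^\infty j=O(B\omega^{\beta'})$.

In the frozen case the remaining term is $\int_{2\tau}^\infty D(S-r)j(r-\tau)\,dr$. Expand $j(r-\tau)$ in $\tau$ to order $N=\lfloor\beta'\rfloor$. The remainder contributes at most
$$CB\tau^{N+1}\int_{2\tau}^\infty r^{\beta'-N-2}\,dr\le CB\tau^{\beta'}.$$
Extending the coefficient integrals down to $r=0$ costs the same amount.

In the critical case the remaining term is
$$\sum_n2\gamma_ne^{-\gamma_ns}\int_{-\infty}^{s-1}D(r)e^{\gamma_nr}\,dr.$$
For $\gamma_n<\beta$, extending the integral to $+\infty$ costs $O(Be^{-\beta s})$. For $\gamma_n>\beta$, the term is at most $2Be^{-\beta s}\gamma_ne^{\beta-\gamma_n}/(\gamma_n-\beta)$, and these bounds are summable. ∎

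The operator $\Lambda$ obeys a one-sided estimate. Since $j(r)\le Cr^{-3/2}$, for $K\ge0$ and either choice of sign,
$$
\pm\big(D(s-r)-D(s)\big)\le\frac{Kr}\tau\ \text{ for }0\le r\le\tau\quad\Longrightarrow\quad\pm\Lambda D(s)\ge-\frac{CK}{\sqrt\tau}. \tag{10}
$$

**Lemma 8.** *Suppose $\omega^{2\gamma}=o(\tau)$. If $R=O(\omega^\gamma)$, then $\sqrt D=O(\omega^\gamma)$. If $R/\omega^\gamma\to c_*$, then $\sqrt D/\omega^\gamma\to c_*$.*

*Proof.* Put $Q=D/\omega^{2\gamma}$. If $Q$ is unbounded, choose times tending to $S$ at which $Q$ tends to infinity and is at least as large as at all earlier times. At these times (10) holds with the plus sign and $K=CD$. By (9),
$$R\ge A-CD/\sqrt\tau=(1+o(1))\sqrt D.$$
This contradicts $R=O(\omega^\gamma)$.

For the second claim, regard the bounded function $Q$ as a function of $\zeta=-\log\omega\in\mathbb R$. Given $\zeta_0$, let $\zeta_1$ maximize $Q(\zeta)-|\zeta-\zeta_0|$. Then
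$$|\zeta_1-\zeta_0|\le C,\qquad Q(\zeta_0)\le Q(\zeta_1),\qquad Q(\zeta)\le Q(\zeta_1)+|\zeta-\zeta_1|.$$
At $\zeta_1$, (10) holds with the plus sign and $K=C\omega^{2\gamma}$, so $\Lambda D\ge-o(\omega^\gamma)$ as $\zeta_0\to\infty$. Hence
$$\sqrt{Q(\zeta_0)}\le\sqrt{Q(\zeta_1)}\le c_*+o(1).$$
Minimizing $Q(\zeta)+|\zeta-\zeta_0|$ gives the opposite bound. ∎

### 4.2. The rates in Theorem 1

By Section 3, $D=O(\omega^\beta)$ for some $\beta>1$ in the frozen case, and for some $\beta>0$ in the critical case. We may decrease $\beta$ arbitrarily little to ensure $\beta'\notin\{\gamma_n\}$.

For $\gamma_n<\beta'$, let $c_n$ be $I_n$ plus the coefficient of $\omega^{\gamma_n}$ in the expansion of $g$. Lemma 7 gives
$$R=\sum_{\gamma_n<\beta'}c_n\omega^{\gamma_n}+O(\omega^{\beta'}).$$
In the frozen case $c_0=0$. Indeed, $A\to0$, and $\Lambda D=O(\sqrt\tau)$ because $D$ is Lipschitz.

If some $c_n$ in this sum is nonzero, take the first. Lemma 8 gives
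$$
\sqrt D\sim c_n\omega^{\gamma_n},\qquad c_n>0. \tag{11}
$$
Otherwise Lemma 8 gives $D=O(\omega^{2\beta'})$, and we repeat the argument. Up to an arbitrarily small loss, each repetition doubles $\beta-1$ in the frozen case and $\beta$ in the critical case. So either (11) holds for some $n$, or all the $c_n$ are defined and vanish.

Positivity of $D$ excludes the second alternative.

- In the frozen case, analyticity of $g$ at $S$ would give $\sum I_n\delta^n<\infty$ for some $\delta>0$. But Tonelli's theorem gives
$$\sum_nI_n\delta^n=\int_0^\infty D(S-r)\sum_{l\ge1}2\pi^2l^2e^{-\pi^2l^2(r-\delta)}\,dr=\infty.$$
- In the critical case, $I_n\ge ce^{\gamma_n(s_0+1)}>|g_n|$ for large $n$.

Thus $D\sim c_m^2(S-s)^{2m}$ or $D\sim c_k^2e^{-2\pi^2k^2s}$. Integrating $dt=ds/D$ gives the rates in (F) and (C). It remains only to prove (L) when $S=\infty$ and $\alpha>1/2$, which is done in Section 6.

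## 5. Proofs of Theorem 2 and Corollary 3

We use two elementary bounds. First, suppose $z\ge0$ solves the heat equation for $0<x<1$, and $z(0,\cdot)\not\equiv0$ there. Comparison with the Dirichlet solution gives
$$
z(s,1-y)\ge ce^{-\pi^2s}y\qquad(0\le y\le\tfrac12,\ s\ge s_0). \tag{12}
$$
The constant depends only on $s_0$ and $z(0,\cdot)$, and scales linearly with the latter.

Second, (5) and $u_{xx}\le1+W$ give $u(s,1-y)\le C(D+y^2)$ for $s\ge s_0$. Taking $y$ to be a small multiple of $\delta\in(0,1]$ shows that
$$
u(s,1-y)\ge\delta y\ \text{ for }0\le y\le\tfrac12\quad\Longrightarrow\quad D(s)\ge c\delta^2. \tag{13}
$$

**Part (a).** Choose a smooth $0\le\phi\le1$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. By (2),
$$\frac d{ds}\int\phi p=\int\phi''p-\frac1\alpha.$$
Dropping the sink in Duhamel's formula and using Chebyshev's inequality gives
$$\int_{|\sigma|>1/2}p\le\varepsilon+32s(1+s/\alpha).$$
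For small $\varepsilon$, the derivative is therefore at most $-1/(2\alpha)$ for $s<\min(S,s_1)$, where $s_1>0$ depends only on $\alpha$. Since $\int\phi p_0<\varepsilon$, we get $S\le2\alpha\varepsilon$ once $2\alpha\varepsilon<s_1$.

**Part (b).** Here $u_0''=(\alpha/\alpha_0)\rho_0<\rho_0$.

Suppose $\alpha\ge1/2$. Then $V=u-y^2/2$ is initially strictly concave on $[0,1]$, and its boundary values are always nonnegative. So $V\ge0$, and (12)–(13) give $D\ge ce^{-2\pi^2s}$. Hence $S=\infty$, and $k=1$ if $\alpha=1/2$.

Suppose $\alpha<1/2$. By (4), $w\le0$, and $w\not\equiv0$ on $(0,1)$ at small positive times. Apply (12) to $-w$, starting from such a time, and integrate over $(s,S)$. For $s$ near $S$ this gives $u(s,1-y)\ge c(S-s)y$. By (13), $D\ge c(S-s)^2$, so $m=1$.

**Part (c).** The use of a monotone family follows the approach to generic regularity in obstacle problems [11]. By comparison, $u^\theta$ and $S(\theta)$ are nondecreasing in $\theta$. Fix $s_0<S(0)$. For $\theta'<\theta$, apply (12) to $u^\theta-u^{\theta'}$ and then (13) to $u^\theta$. This gives
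$$D^\theta(s)\ge c_\theta(\theta-\theta')^2e^{-2\pi^2s}\qquad(s_0\le s<S(\theta')).$$

If $\alpha=1/2$ and $S(\theta')=\infty$, it follows that $k=1$ for every $\theta>\theta'$. So at most one parameter has $k\ge2$.

If $\theta$ freezes with index $m$, let $s\uparrow S(\theta')$ to obtain
$$S(\theta)-S(\theta')\ge c_\theta(\theta-\theta')^{1/m}.$$
When $m\ge2$, the left derivative of $S$ at $\theta$ is therefore infinite. For a monotone function this happens only on a null set.

Now let $\alpha>1/2$. A liquid solution has $\inf D>0$, so by nonexpansiveness the liquid parameters form an open set. Hence there is a largest freezing parameter $\theta_c<1$. Write $S,D,g$ for its quantities.

Put $J(r)=\int_r^\infty j$. The integral in (8) equals $\frac d{ds}\int_0^\infty J(r)D(s-r)\,dr$. For $\theta>\theta_c$, integrate (8) over $[S,S+\delta]$ and discard nonnegative terms:
$$\int_S^{S+\delta}g^\theta\ge-\int_0^\infty D^\theta(S-r)\big(J(r)-J(r+\delta)\big)\,dr.$$
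Nonexpansiveness allows us to let $\theta\downarrow\theta_c$, which gives
$$\int_0^\delta\Big[g(S+\xi)+\int_0^\infty D(S-r)j(r+\xi)\,dr\Big]d\xi\ge0.$$
Since $D(S-r)=O(r^{2m})$, the bracket is $C^m$ up to $\xi=0$. By the definition of the $c_n$, it equals $c_m(-\xi)^m+o(\xi^m)$. As $c_m>0$, the index $m$ is even.

**Part (d).** Let $\alpha=1/2$. We prescribe the leading part $\bar g$ of $g$ and cancel the lower coefficients by a fixed point argument. Define $\omega$ and $\tau$ using a target lifetime $S_*$ in place of $S$.

- For an index $k$, take $S_*=\infty$, $\gamma=\pi^2k^2$, $\bar g=e^{-\gamma s}$, and $g^\xi=\sum_{1\le n<k}\xi_ne^{-\pi^2n^2s}$.
- For an index $m$, take $S_*=1$ and $\gamma=m$. A nonzero combination of $e^{-\pi^2n^2s}$, $1\le n\le m+1$, has at most $m$ real zeros, counted with multiplicity. So this space contains a function $\bar g$ that is positive on $[0,1)$ and has a zero of order exactly $m$ at $1$. It also contains functions $g^\xi$, linear in $\xi\in\mathbb R^m$, whose coefficients of $\omega^0,\dots,\omega^{m-1}$ are the entries of $\xi$.

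In both cases $\bar g\asymp\omega^\gamma$ on $[0,S_*)$. For small $\varepsilon$ and $|\xi|\le\varepsilon^{3/2}$, write $g=\varepsilon\bar g+g^\xi=\sum g_ne^{-\pi^2n^2s}$. Define $D_0>0$ by $D_0+\sqrt{D_0}=g(0)$, and set
$$
u_0(x)=\begin{cases}\dfrac{y^2}2+D_0(1-y)+\displaystyle\sum_n g_n\frac{\sin\pi ny}{\pi n},&y=1-x\in[0,1],\\[2mm] D_0\,e^{-(x-1)/\sqrt{D_0}},&x\ge1.\end{cases}
$$
This function is $C^1$, convex and decreasing, with $u_0(0)=1/2$. It therefore comes from an even admissible datum. By (4), $\|w\|_\infty=O(\varepsilon)$ at all times. Equation (8) holds with $s_0=0$ and this $g$.

Put $Q=\sqrt D/(\varepsilon\bar g)$, so that $Q(0)=1+O(\sqrt\varepsilon)$. Choose a continuous nonincreasing function $\chi$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define
$$\tilde D(s)=\chi\Big(\max_{[0,s]}|Q-1|\Big)D(s).$$
Extend $\tilde D$ by $D_0$ for $s<0$, and by zero once the cutoff vanishes. If $S<S_*$, the cutoff vanishes before $S$, so $\tilde D$ is defined on $(-\infty,S_*)$.

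We have $\tilde D\le C\varepsilon^2\min(1,\omega)^{2\gamma}$. By nonexpansiveness, each $\tilde D(s)$ is continuous in $\xi$. The map $\xi\mapsto(-I_n[\tilde D])_{\gamma_n<\gamma}$ is thus continuous and of size $O(\varepsilon^2)$. By Brouwer's theorem it has a fixed point. For that $\xi$, Lemma 7 with $\beta=2\gamma$ gives
$$R[\tilde D]=\varepsilon\bar g\,\big(1+O(\sqrt\varepsilon)\big)\qquad\text{on }[0,S_*).$$

Suppose $|Q-1|$ first reaches $\frac14$ at a time $s<S_*$, with $Q(s)=1\pm\frac14$. Up to that time $D=\tilde D$, and $A=(1+O(\varepsilon))\sqrt D$ by (5). Since $Q(s)$ is a running extremum, (10) holds with the same sign and $K=C\varepsilon^2\omega^{2\gamma}$. Hence $\pm\Lambda D(s)\ge-C\varepsilon^2\bar g(s)$.

The equation $A+\Lambda D=R$ now gives $\pm(Q(s)-1)\le C\sqrt\varepsilon$, a contradiction. Thus $S=S_*$ and $D\asymp\omega^{2\gamma}$, so the solution has the prescribed index. ∎

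**Proof of Corollary 3.** Duhamel's formula gives $(1+|\sigma|)p_\sigma\in L^1$ at positive times, so $\mathcal G$ is well defined. Put $f=2\alpha q$. This function is odd and uniformly bounded, and on $x>0$,
$$f_s=f_{xx}-\lambda hf,\qquad f(s_w)=u_{xx}(s_w),\qquad \alpha(1-\mathcal G)=\int_0^\infty x\big(f(s_w)-f(s)\big)dx.$$
Let $\Delta=s-s_w$. Then $\Delta\sim d(1/t_w-1/t)$ and $\Delta\asymp S-s_w$. Also $D=O(\Delta^2)$ on $[s_w,s]$.

In the variable $\xi=(x-1)/\sqrt\Delta$, estimate (7) gives $f(s_w)\to1$ for $\xi<0$. The rescaled killing rate $\lambda\Delta$ tends to infinity. By the Feynman–Kac formula,
$$f(s)\to\operatorname{erf}(|\xi|/2)\,\mathbf 1_{\xi<0}$$
boundedly and pointwise. It remains to control the two tails.

Let $\phi$ be a smooth cutoff equal to $1$ for $\xi\le-2N$ and to $0$ for $\xi\ge-N$. Since $\frac d{ds}\int_0^\infty x\phi f=\int_0^\infty(x\phi)''f$, this part changes by $O(\sqrt\Delta/N+\Delta)$.

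On the other side, $\int_1^\infty xf(s_w)=a+D=O(\Delta)$. Now let $\phi$ equal $0$ for $\xi\le1$ and $1$ for $\xi\ge2$, and put $I=\int x\phi f$. Then
$$I(s_w)=\int(x\phi)''u=O(\Delta^{3/2}),\qquad I'=-\lambda I+O(\Delta^{-1/2}),$$
so $I(s)=O(\Delta^{3/2})$.

Letting $t_w\to\infty$ and then $N\to\infty$ gives
$$\frac{\alpha(1-\mathcal G)}{\sqrt\Delta}\to\int_0^\infty\operatorname{erfc}(\xi/2)\,d\xi=\frac2{\sqrt\pi}.\qquad∎$$

## 6. Global convergence to the flowing state

We now prove (L) and Theorem 4(b). By reflection, assume $b\ge0$. From here on, set
$$\lambda_*=1/D_*,\qquad\beta=b\lambda_*/2,\qquad\mu_0=\sqrt{\beta^2+\lambda_*},\qquad G=\alpha P.$$
The stationary equation is $G''-2\beta G'-\lambda_*hG=-\delta_0$. Solving it gives
$$
G(\pm1)=\frac{e^{\pm\beta}}{2(\mu_0\cosh\beta+\beta\sinh\beta)},\qquad G'(\pm1)=(\beta\mp\mu_0)G(\pm1). \tag{14}
$$

Define $\nu=2\beta G'+\lambda_*hG=G''+\delta_0$. This is an integrable function with $\int\nu=1$. The difference $q=p-P$ satisfies exactly
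$$
q_t=D(t)q_{\sigma\sigma}-bq_\sigma-hq+\nu\int hq. \tag{15}
$$

If $b=0$, then $\nu\ge0$. If $b>0$, then $\nu$ is negative only on $(0,1)$, where $\nu=2\beta G'(1)e^{-2\beta(1-\sigma)}$. By (14), $|G'(1)|\le(\mu_0-\beta)/(\mu_0+\beta)\le\min(1,D_*/b^2)$. Therefore
$$
\|\nu_-\|_1\le\min(b/D_*,\,D_*/b^2)\le D_*^{-1/3}. \tag{16}
$$

**A lower bound on $D$.** If $b>0$, then $S=\infty$. Indeed, free motion for a time $t_1=3/b$ takes any point of $[-1,1]$ outside that interval with probability at least $1/2$. Hence $D(t+t_1)\ge\frac12e^{-t_1}(\alpha-D(t))$.

Suppose now that $S=\infty$ and $\alpha>1/2$. Periodize (2) with period $2L>2$. The heat kernel $H_r$ on this circle has its maximum at $0$ and its minimum at $L$. Its Fourier series gives
$$\int_0^\infty\big(H_r(0)-H_r(L)\big)dr=L/4.$$
The drift only translates the kernel. By Duhamel's formula, the periodized density is therefore at least $H_s(L)-L/(4\alpha)$. Integrating over $(1,2L-1)$ and using $H_s(L)\to1/(2L)$, we obtain
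$$
\liminf_{t\to\infty}D\ge\underline D(\alpha):=\max_{L\ge1}\Big(1-\frac1L\Big)\Big(\alpha-\frac{L^2}2\Big)>0. \tag{17}
$$
In particular $D_*\ge\underline D(\alpha)$. Note that $\underline D(\alpha)\to\infty$ as $\alpha\to\infty$.

**A Doeblin coupling.** Replace $\nu$ in (15) by the probability density $\nu_0=\nu_+/\|\nu_+\|_1$. The error is $\|\nu-\nu_0\|_1=2\|\nu_-\|_1$. With $D(t)$ regarded as given, the modified equation describes a Markov process. The process drifts and diffuses, and at each ring of a rate-one clock it jumps to a sample of $\nu_0$ if it is outside $[-1,1]$.

Couple two copies using the same noise, clock and samples. They coalesce if both are outside at the first ring. Let $\Pi$ be a lower bound, over all starting pairs and all large $t$, for
$$\int_1^2\mathbb P\big(\text{both copies, moving freely from time }t,\text{ are outside at time }t+r\big)\,dr.$$
Over $[t,t+2]$, the modified equation contracts the $L^1$ norm of mean-zero functions by the factor $1-e^{-2}\Pi$. Duhamel's formula then gives
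$$
\|q(t+2)\|_1\le\big(e^{4\|\nu_-\|_1}-e^{-2}\Pi\big)\|q(t)\|_1. \tag{18}
$$

Let $\alpha>1/2$ and $S=\infty$. By (17), the common Gaussian displacement eventually has variance at least $\underline D(\alpha)$. It has to avoid a set of length at most $4$. So we may take
$$\Pi=\mathbb P\big(|\mathcal N(0,\underline D(\alpha))|>2\big)>0.$$
By (16), the factor in (18) is less than one in each of these cases:

- $b=0$;
- $0<b\le b_0(\alpha)$;
- $\alpha\ge\alpha_1$, for a large absolute constant $\alpha_1$, with $b$ arbitrary.

The first case proves (L) and completes Theorem 1.

Finally, let $\alpha\le\alpha_1$ and $b\to\infty$. Then $\|\nu_-\|_1\le\alpha_1/b^2\to0$. Since $D\le\alpha_1$, the noise on $[t,t+2]$ stays below $\sqrt b$ in modulus with probability tending uniformly to one. On that event, each free copy spends time at most $(2+2\sqrt b)/b$ in $[-1,1]$. So we may take $\Pi\to1$, and (18) is again a contraction. This proves Theorem 4(b). ∎

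## 7. Stability of every sheared state

Let $b>0$. In the time $s$, equation (15) reads
$$
q_s=\mathcal Aq+(\lambda-\lambda_*)\Big(-bq_\sigma-hq+\nu\int hq\Big), \tag{19}
$$
where
$$\mathcal Aq=\mathcal A_0q+\lambda_*\nu\int hq,\qquad\mathcal A_0=\partial_\sigma^2-2\beta\partial_\sigma-\lambda_*h.$$
Both operators generate analytic semigroups on $L^1$. The semigroup of $\mathcal A$ preserves $L^1_0=\{q:\int q=0\}$. The semigroup of $\mathcal A_0$ decays exponentially, because the probability of being killed in unit time is bounded below uniformly in the starting point.

For $\operatorname{Re}z\ge0$, define
$$\mathcal E(z)=\int(z-\mathcal A_0)^{-1}\nu.$$
If $\mathcal E(z)\ne0$, then $z-\mathcal A$ is invertible on $L^1_0$. To see this, given $f\in L^1_0$, choose the unique $\xi$ for which $q=(z-\mathcal A_0)^{-1}(f+\xi\nu)$ has mean zero. Integrating the equation for $q$ gives $\xi=\lambda_*\int hq$, so $(z-\mathcal A)q=f$. Every solution in $L^1_0$ has this form, so it is unique.

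We show that $\mathcal E$ has no zeros in $\operatorname{Re}z\ge0$.

### 7.1. The dispersion function

Using principal square roots, put
$$\kappa=\sqrt{\beta^2+z},\qquad\mu=\sqrt{\mu_0^2+z},\qquad T=\kappa\tanh\kappa,\qquad U=\kappa\coth\kappa.$$
Let $T_0,U_0$ be the values of $T,U$ at $z=0$, and let $N=\mu_0+T_0$.

**Lemma 9.** *For $\operatorname{Re}z\ge0$, $z\ne0$,*
$$
N(1+z/\lambda_*)\,z\,\mathcal E(z)=L+2T_0M(1-\Psi), \tag{20}
$$
*where*
$$L=\frac{Nz}{\lambda_*}+\frac{\lambda_*(T-T_0)}{(\mu+\mu_0)(\mu+T)},\qquad M=1+\frac{\lambda_*(U-U_0)}{z(\mu+U)},\qquad\Psi=\frac{\cosh\beta}{\cosh\kappa}\cdot\frac N{\mu+T}.$$

*Proof.* Let $\psi$ be the bounded solution of
$$\psi''+2\beta\psi'-(z+\lambda_*h)\psi=-z.$$
By duality, $z\mathcal E=\int\psi\nu=\psi(0)+\int G\psi''$.

Differentiate the equation twice and pair it with $G$, using $h'=\delta_1-\delta_{-1}$. This gives
$$-\psi''(0)-z\int G\psi''=\lambda_*\big[G\psi'-G'\psi\big]_{-1}^1.$$
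Since $\psi''(0)=z\psi(0)-z-2\beta\psi'(0)$, we obtain
$$
z^2\mathcal E=z-\lambda_*\big[G\psi'-G'\psi\big]_{-1}^1+2\beta\psi'(0). \tag{21}
$$

Write $\psi=1-\varphi(1+e^{-\beta\sigma}f)$, where $\varphi=\lambda_*/(\lambda_*+z)$. On each side outside $[-1,1]$, $f$ is a multiple of $e^{-\mu|\sigma|}$. Inside,
$$f=B_1\cosh\kappa\sigma+B_2\sinh\kappa\sigma-e^{\beta\sigma}.$$
The matching conditions $f'(\pm1)=\mp\mu f(\pm1)$ give
$$B_1=\frac{\cosh\beta}{\cosh\kappa}\,\frac{\mu+T_0}{\mu+T},\qquad B_2=\frac{\sinh\beta}{\sinh\kappa}\,\frac{\mu+U_0}{\mu+U},$$
and hence
$$f(\pm1)=-\cosh\beta\,\frac{T-T_0}{\mu+T}\mp\sinh\beta\,\frac{U-U_0}{\mu+U}.$$
Substituting these values and (14),
$$-\big[G\psi'-G'\psi\big]_{-1}^1=\frac\varphi N\Big((\mu-\mu_0)\frac{T-T_0}{\mu+T}+2T_0\frac{U-U_0}{\mu+U}-\frac z{\lambda_*}(\mu_0-T_0)\Big).$$
Since $\mu^2-\mu_0^2=z$, the first two terms on the right of (21) sum to $\varphi z(L+2T_0M)/N$.

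For the last term, use $\beta^2=T_0U_0$ to write
$$-2\beta\psi'(0)=2\beta\varphi(\kappa B_2-\beta B_1)=2\varphi T_0\frac{\cosh\beta}{\cosh\kappa}\Big[U\frac{\mu+U_0}{\mu+U}-U_0\frac{\mu+T_0}{\mu+T}\Big].$$
The identities $z+\lambda_*=\mu^2-T_0U_0$ and $\lambda_*=\mu^2-TU$ give
$$zM=z+\lambda_*-\lambda_*\frac{\mu+U_0}{\mu+U}=U(\mu+T)\frac{\mu+U_0}{\mu+U}-U_0(\mu+T_0).$$
So the square bracket equals $zM/(\mu+T)$, and $2\beta\psi'(0)=-2\varphi zT_0M\Psi/N$. Inserting both results in (21) proves (20). ∎

### 7.2. Positivity

**Lemma 10.** *The right side of (20) has positive real part for $\operatorname{Re}z\ge0$, $z\ne0$.*

*Proof.* By conjugation, assume $\operatorname{Im}z\ge0$. Then $\arg\mu\in[0,\pi/4]$ and $\operatorname{Re}\mu\ge\mu_0$. Put
$$E_n=\beta^2+\pi^2(n-\tfrac12)^2,\qquad E_n'=\beta^2+\pi^2n^2,\qquad\delta=\arg(z+E_1)\in[0,\pi/2).$$

The partial fraction expansions of $\tanh$ and $\coth$ give
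$$\frac{T-T_0}z=\sum_{n\ge1}\frac{a_n}{z+E_n},\qquad\Omega:=\frac{U-U_0}z=\sum_{n\ge1}\frac{a_n'}{z+E_n'},\qquad\frac\Omega U=\sum_{n\ge1}\frac{r_n}{z+E_n}.$$
Here $a_n=2(1-\beta^2/E_n)$, $a_n'=2(1-\beta^2/E_n')$ and $r_n=2U_0/E_n$ are positive, and $\sum r_n=1$. It follows that $T-T_0$ and $U-U_0$ lie in the closed first quadrant, and that
$$
\arg\Omega,\ \arg(\Omega/U)\in[-\delta,0],\qquad|\Omega/U|\le|z+E_1|^{-1}. \tag{22}
$$

*The term $L$.* Let $\vartheta=\arg(T-T_0)\in[0,\pi/2]$. Then $\arg(\mu+T)\in[0,\max(\vartheta,\pi/4)]$ and $\arg(\mu+\mu_0)\in[0,\pi/4]$. The second term of $L$ therefore has argument in $[-\pi/2,\pi/2]$. Hence $\operatorname{Re}L\ge0$.

*The factor $\Psi$.* We have $|\mu+T|\ge N$ and $\cosh\kappa/\cosh\beta=\prod_n(1+z/E_n)$. Therefore
$$|\Psi|<\frac{E_1}{|z+E_1|}\le\cos\delta.$$

*The factor $M$.* We claim that $M\ne0$ and $\arg M\in[-\delta,0]$. This is clear for real $z$, so let $\operatorname{Im}z>0$. Write
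$$M=1+\lambda_*\frac{\Omega\bar\mu+\Omega\bar U}{|\mu+U|^2}.$$
By (22), $\operatorname{Im}M\le0$. Also by (22),
$$\operatorname{Im}(e^{i\delta}\Omega\bar U)\ge0,\qquad\operatorname{Im}(e^{i\delta}\Omega\bar\mu)\ge-|\Omega|\operatorname{Im}\mu.$$
Moreover,
$$\operatorname{Im}\mu=\frac{\operatorname{Im}z}{2\operatorname{Re}\mu},\qquad\lambda_*\le|\mu|\operatorname{Re}\mu,\qquad|\mu+U|^2\ge2|\mu||U|,$$
the last because $\mu$ and $U$ lie in the same quadrant. Combining these bounds,
$$\operatorname{Im}(e^{i\delta}M)\ge\sin\delta-\frac{\operatorname{Im}z}4\Big|\frac\Omega U\Big|\ge\frac34\sin\delta>0.$$
This proves the claim.

Thus $\operatorname{Re}\big(M(1-\Psi)\big)\ge|M|(\cos\delta-|\Psi|)>0$. ∎

### 7.3. Proof of Theorem 4(a)

Lemmas 9 and 10 show that $\mathcal E(z)\ne0$ for $\operatorname{Re}z\ge0$, $z\ne0$. The left side of (20) is analytic near $0$ and has positive real part in the right half-plane. It cannot vanish to order two or more at $0$, so $\mathcal E(0)\ne0$ as well.

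The spectrum of $\mathcal A$ on $L^1_0$ therefore avoids the closed right half-plane. Since the semigroup is analytic, it decays exponentially on $L^1_0$. For some $c>0$,
$$\|e^{s\mathcal A}f\|_1\le Ce^{-2cs}\|f\|_1\qquad(f\in L^1_0).$$
The heat kernel estimate for $s\le1$, together with this decay, also gives
$$\|e^{s\mathcal A}f_\sigma\|_1\le C(1+s^{-1/2})e^{-2cs}\|f\|_1\qquad(f\in L^1).$$

As long as $\|q\|_1\le D_*/(2\alpha)$, we have $D\ge D_*/2$ and $|\lambda-\lambda_*|\le C\|q\|_1$. The nonlinear term in (19) has mean zero, so
$$\|q(s)\|_1\le Ce^{-2cs}\|q(0)\|_1+C\int_0^s\big(1+(s-r)^{-1/2}\big)e^{-2c(s-r)}\|q(r)\|_1^2\,dr.$$
For small $\|q(0)\|_1$, a continuity argument gives $\|q(s)\|_1\le Ce^{-cs}\|q(0)\|_1$ for all $s<S$. Since $s\ge D_*t/2$, the decay is also exponential in $t$. ∎
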